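\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\norm}{Norm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Periodic points over cyclic cubic extensions]{On Fermat curves and periodic points of $z^d+c$ over cyclic cubic extensions of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and let $d\geq 6$. We prove that there are only finitely many $c\in K$ for which $z^d+c$ has a periodic point, of any period, that generates a cyclic cubic extension of $K$. For $c \in K$, this gives the uniform boundedness conjecture of Morton and Silverman over all cyclic cubic extensions of $K$ at once. These results are unconditional. We also show that uniform boundedness for $z^3+c$ over $K$ would follow from the boundedness of ranks of the quadratic twists of $Y^2=X^3-1$.
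\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Let $K$ be a number field with algebraic closure $\Kbar$ and let $d \geq 2$ be an integer. We consider the polynomials
\begin{equation}\label{family}
f(z)=z^d+c, \hspace{1cm} c\in K.
\end{equation}
A point $x\in\Kbar$ is \emph{periodic} if some iterate $f^n$, $n \geq 1$, fixes it, and \emph{preperiodic} if its orbit is finite. A conjecture of Morton and Silverman \cite{MS94} predicts that the number of preperiodic points of $f$ in a finite extension $L$ of $K$ is bounded in terms of $d$ and $[L:\Q]$ alone. It is modelled on Merel's theorem \cite{Merel} on the torsion of elliptic curves. Benedetto \cite{Ben07} obtained a bound which also depends on the number of primes of bad reduction, and Doyle and Poonen \cite{DP20} reduced the conjecture for \eqref{family} to the problem of bounding periods.

Over a fixed field, Looper \cite{Looper} deduced uniform boundedness for $d\geq 5$ from the $abc$-conjecture. Rational cycles of \eqref{family} were studied by Narkiewicz \cite{Nar13} and, by way of generalised Fermat equations, by Panraksa \cite{Pan22}. Recently, Zhang \cite{Zhang} attached points on twisted Fermat curves to pairs of periodic points, and so obtained an unconditional result.

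\begin{theorem}[Zhang]\label{zhang}
Let $K$ be a number field and let $d\geq 4$. The number of periodic points of $z^d+c$ in $K$ is bounded independently of $c\in K$.
\end{theorem}

In Theorem \ref{zhang} the field containing the points is fixed. In this article we let it run through all cyclic cubic extensions of $K$. For the corresponding questions about elliptic curves, see \cite{Naj16} and \cite{DN19}. Our main theorem shows that such extensions almost never contain new periodic points. It applies to \eqref{family}, for $d\geq 6$, on taking $P(z)=z^d$ and $k=d$.

\begin{theorem}\label{main}
Let $K$ be a number field, let $k\geq 6$ and let $P\in K[z^k]$ be a non-constant polynomial. There are only finitely many pairs $(c,x)\in K\times \Kbar$ such that $x$ is periodic for $P(z)+c$ and $K(x)/K$ is a cyclic extension of degree three.
\end{theorem}

Note that neither the period of $x$ nor the field $K(x)$ is fixed in advance. We draw two consequences.

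\begin{corollary}\label{ubc}
Let $K$ be a number field and let $d\geq 6$. There is a constant $B(K,d)$ such that, for every $c\in K$, the union of all cyclic cubic extensions of $K$ contains at most $B(K,d)$ preperiodic points of $z^d+c$.
\end{corollary}

\begin{corollary}\label{pure}
Let $K$ be a number field, let $d\geq 6$ and fix $D\in K^*$. For all but finitely many $c\in K$, no periodic point of $z^d+c$ generates a cubic extension of $K$ whose discriminant is $D$ modulo squares. In particular, for all but finitely many $c\in\Q$, no periodic point of $z^d+c$ generates a pure cubic field $\Q(\sqrt[3]{n})$.
\end{corollary}

\begin{remark}
Theorem \ref{main} is false for $P(z)=z^3$. If $c=4t/(t^2+27)$, then the discriminant $4-27c^2$ of the fixed point polynomial $z^3-z+c$ is a square, and by Hilbert's irreducibility theorem this polynomial is irreducible for infinitely many $t\in K$.
\end{remark}

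Let us explain the difficulty caused by varying the field. Two periodic points in a field $L$ give rise to elements $\lambda$ and $1-\lambda$ of $L$ which generate $(d-1)$-th powers of ideals, away from a fixed set of primes. The Fermat curve on which they produce a point is twisted by the units and the class group of $L$. When $L$ varies, we therefore meet infinitely many curves over infinitely many fields, and Faltings' theorem gives nothing. Taking norms brings us back to $K$, but it normally destroys the additive relation between $\lambda$ and $1-\lambda$. Our observation is that, for a generator $\sigma$ of a cyclic cubic Galois group, the norms $\norm(x-\zeta\,\sigma x)$ satisfy a three-term linear relation of their own, one for each triple of distinct roots of unity $\zeta$ with product $1$. A descent in the style of Darmon and Granville \cite{DG95} can then be carried out over a fixed field.

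Our results fall short of the full conjecture of Morton and Silverman for \eqref{family}. We keep $c$ in the fixed field $K$, and we say nothing about non-Galois cubic extensions with varying quadratic resolvent, or about extensions of higher degree. Even over a fixed field, Theorem \ref{zhang} leaves open the degrees $d=2$ and $d=3$. In Section \ref{Sec5} we prove that a long cycle of $z^3+c$ forces a quadratic twist of $Y^2=X^3-1$ to have large rank. This settles the case $d=3$ over a fixed field, conditionally on a conjecture of Honda.

\section{Finiteness theorems}\label{Sec2}

In this section $F$ is a number field, $S$ is a finite set of places of $F$ containing the infinite ones and $m\geq 2$ is an integer. We identify each finite place with a valuation $v$ such that $v(F^*)=\Z$.

\begin{definition}
We write $F(S,m)$ for the subgroup of $F^*/F^{*m}$ formed by the classes of those $a\in F^*$ for which $m\mid v(a)$ for all $v\notin S$.
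\end{definition}

This group is finite, because the class group is finite and the group of $S$-units is finitely generated. We use Faltings' theorem \cite{Faltings}, that a curve of genus at least two has finitely many points over a number field, mainly in the following form.

\begin{lemma}\label{fermat}
Suppose that $m\geq 4$ and fix $a_1,a_2,a_3\in F^*$. There are only finitely many points $(r_1:r_2:r_3)$, with $r_1,r_2,r_3\in F^*$, such that
$$a_1r_1+a_2r_2+a_3r_3=0$$
and such that the classes of $r_1/r_3$ and $r_2/r_3$ lie in $F(S,m)$.
\end{lemma}

\begin{proof}
We can write $r_1/r_3=\alpha X^m$ and $r_2/r_3=\beta Y^m$, where $X,Y\in F$ and $\alpha,\beta$ come from a fixed set of representatives of $F(S,m)$. Then $(X,Y)$ lies on one of the finitely many curves $a_1\alpha X^m+a_2\beta Y^m+a_3=0$. Each of these has genus $(m-1)(m-2)/2\geq 3$.
\end{proof}

We denote by $h$ the absolute logarithmic Weil height on $\overline{\Q}$. We need two standard facts about it, both of which are proved in \cite[Chapter 3]{SilADS}. First, for every $Q\in\overline{\Q}[T]$ of degree $\delta\geq 1$ there is a constant $C_Q$ such that
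\begin{equation}\label{height}
h(Q(x))\geq \delta\, h(x)-C_Q \qquad \text{for all } x\in\overline{\Q}.
\end{equation}
Second, by Northcott's theorem, there are finitely many algebraic numbers of bounded degree and bounded height.

The passage from periodic to preperiodic points is provided by a theorem of Doyle and Poonen, which rests on the growth of the gonality of dynatomic curves.

\begin{theorem}[Doyle--Poonen \cite{DP20}]\label{dp}
Fix integers $d\geq 2$, $\delta \geq 1$ and $n\geq 1$. There is a constant $B_0=B_0(d,\delta,n)$ with the following property. For every number field $L$ with $[L:\Q]\leq \delta$ and every $c\in L$, at most $B_0$ points of $L$ are preperiodic for $z^d+c$ with eventual period at most $n$.
\end{theorem}

\section{Periodic points and the Fermat curve}\label{Sec3}

The following notation is used from now on:

\smallskip

$k$ -- an integer, $k\geq 2$, and $\mu_k\subset\Kbar$ the group of $k$-th roots of unity;

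$P$ -- a non-constant polynomial in $K[z^k]$, of degree $d$;

$m=d-1$;

$f=P+c$, where $c\in K$;

$F=K(\mu_k)$.

\smallskip

We call a valuation $v$ of $\Kbar$ lying above a finite place \emph{admissible} if the coefficients of $P$ are $v$-integral and both $d$ and the leading coefficient of $P$ are $v$-units. Let $S$ consist of the infinite places of $F$ and of the finite places whose extensions to $\Kbar$ are not admissible. The set $S$ is finite and does not depend on $c$.

The map $f$ is injective on the set of its periodic points, and $f(\zeta z)=f(z)$ for $\zeta\in\mu_k$. Hence
\begin{equation}\label{nonzero}
x-\zeta y\neq 0 \qquad \text{for all distinct periodic points $x,y$ and all $\zeta\in\mu_k$.}
\end{equation}
We begin by computing the valuations of these numbers. Part (i) below is in the spirit of the dynamical units of Morton and Silverman \cite{MS95}. The idea of using such information to reach a Fermat curve is that of \cite{Zhang}.

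\begin{proposition}\label{local}
Let $v$ be admissible and let $x,y\in\Kbar$ be distinct periodic points of $f$.
\begin{itemize}
\item[(i)] If $v(c)\geq 0$, then $v(f(x)-f(y))=v(x-y)$, and $v(x-\zeta y)=0$ for every $\zeta\in\mu_k\setminus\{1\}$.
\item[(ii)] If $v(c)<0$, put $e=-v(c)/d$. Then $v(x)=-e$, and for every $\zeta\in\mu_k$ there is an integer $j\geq 0$ such that $v(x-\zeta y)=(jm-1)e$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{(i)} If $v(z)<0$, then $v(f(z))=d\,v(z)$, so the orbit of $z$ is unbounded. Thus periodic points are $v$-integral. As $P\in K[z^k]$, the quotient $(P(X)-P(Y))/(X^k-Y^k)$ is a polynomial with $v$-integral coefficients. Therefore
\begin{equation}\label{contract}
v(f(x)-f(y))\ \geq\ v(x-y)+\sum_{\zeta\in\mu_k\setminus\{1\}}v(x-\zeta y)\ \geq\ v(x-y).
\end{equation}
The same holds for each pair $f^i(x),f^i(y)$. So the sequence of finite values $v(f^i(x)-f^i(y))$ is non-decreasing, and being periodic it is constant. Both inequalities in \eqref{contract} are then equalities. Each term of the sum is non-negative, so each vanishes.

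\textbf{(ii)} Let $\cB\subset \Kbar$ be the set of points whose orbit is $v$-adically bounded. If $v(z)<-e$, then $v(f(z))=d\,v(z)<v(z)$, and so $z\notin\cB$. If $v(z)>-e$, then $v(P(z))>-de$, so $v(f(z))=-de<-e$ and again $z\notin \cB$. Hence every point of $\cB$ has valuation $-e$.

Let $z,w\in\cB$ be distinct, so that $v(z-w)\geq -e$. Suppose that the inequality is strict. Then $w/z$ reduces to $1$, and $1+(w/z)+\dots+(w/z)^{m}$ reduces to the unit $d$. The leading term of $P$ therefore contributes a term of valuation $-me$ to $(P(z)-P(w))/(z-w)$. The other terms have larger valuation, and we obtain
$$v(f(z)-f(w))=v(z-w)-me .$$
The points $f(z),f(w)$ are again distinct elements of $\cB$. Since the valuation of a difference of such elements is never less than $-e$, after finitely many steps, say $j\geq 0$, we arrive at a pair whose difference has valuation exactly $-e$. Thus $v(z-w)=(jm-1)e$. Finally, $\zeta y\in\cB$ because $f(\zeta y)=f(y)$, and by \eqref{nonzero} we may take $z=x$ and $w=\zeta y$.
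\end{proof}

For the rest of this section we assume that $k\geq 6$, so that $m\geq 5$. Let $x$ be a periodic point of $f$ such that $L=K(x)$ is a cyclic cubic extension of $K$. Choose a generator $\sigma$ of $\Gal(L/K)$ and put $y=\sigma x$ and $z=\sigma^2x$. Since $f$ has coefficients in $K$, the points $x,y,z$ are periodic. They are distinct and non-zero. To $x$ and $\sigma$ we attach the polynomial
\begin{equation}\label{normpoly}
R(T)=(x-Ty)(y-Tz)(z-Tx)=N(1-T^3)-AT+BT^2,
\end{equation}
where
$$N=xyz,\qquad A=x^2y+y^2z+z^2x,\qquad B=xy^2+yz^2+zx^2 .$$
It is the norm of $x-Ty$, so $R\in K[T]$. By \eqref{nonzero}, we have $R(\zeta)\in F^*$ for every $\zeta\in\mu_k$.

\begin{lemma}\label{selmer}
If $\zeta,\zeta'\in\mu_k\setminus\{1\}$, then the class of $R(\zeta)/R(\zeta')$ lies in $F(S,m)$.
\end{lemma}

\begin{proof}
Let $v\notin S$ be a place of $F$ and extend it to $\Kbar$, keeping $v(F^*)=\Z$. We apply Proposition \ref{local} to the three factors in \eqref{normpoly}. If $v(c)\geq 0$, then $R(\zeta)$ and $R(\zeta')$ are $v$-units. If $v(c)<0$, then
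$$v\big(R(\zeta)/R(\zeta')\big)=Jme \qquad\text{for some } J\in\Z .$$
The number $e$ need not be an integer, as $v$ may ramify in $FL$. However, $Jme$ is an integer because the quotient lies in $F$, and $de=-v(c)$ is an integer. So $Je=Jde-Jme$ is an integer, and $m$ divides $Jme$.
\end{proof}

Three values of a general cubic polynomial are linearly independent. In \eqref{normpoly} the leading and constant coefficients are opposite, and this produces the relation we need.

\begin{lemma}\label{relation}
Let $\zeta_1,\zeta_2,\zeta_3\in\mu_k$ be distinct, with $\zeta_1\zeta_2\zeta_3=1$. Then
$$\sum_{i=1}^3\frac{R(\zeta_i)}{\zeta_i\prod_{j\neq i}(\zeta_i-\zeta_j)}=0 .$$
\end{lemma}

\begin{proof}
The three terms are the residues at $\zeta_1,\zeta_2,\zeta_3$ of the differential
$$\frac{R(T)}{(T-\zeta_1)(T-\zeta_2)(T-\zeta_3)}\,\frac{dT}{T}.$$
Its remaining residues are $-N$ at $0$ and $N$ at $\infty$, and the sum of all residues is zero.
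\end{proof}

Fix a primitive $k$-th root of unity $\xi$. In Table \ref{triples} we list, for each $k\geq 6$, two different sets $\tau$ and $\tau'$. Each consists of three distinct elements of $\mu_k\setminus\{1\}$ with product $1$. No such set exists for $k\leq 5$, which is the reason for the hypothesis of Theorem \ref{main}.

\begin{table}[h]
\caption{Triples of roots of unity with product $1$}\label{triples}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & $\tau$ & $\tau'$ & $\tau\cap\tau'$\\ \hline
$6$ & $\{\xi,\xi^2,\xi^3\}$ & $\{\xi^3,\xi^4,\xi^5\}$ & $\{\xi^3\}$\\ \hline
$7$ & $\{\xi,\xi^2,\xi^4\}$ & $\{\xi^3,\xi^5,\xi^6\}$ & $\emptyset$\\ \hline
$\geq 8$ & $\{\xi,\xi^2,\xi^{-3}\}$ & $\{\xi,\xi^3,\xi^{-4}\}$ & $\{\xi\}$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{theorem}\label{ratios}
Suppose that $k\geq 6$. There is a finite set $\Omega\subset\Kbar\setminus\{0,1\}$, depending only on $K$ and $P$, with the following property. If $c\in K$, if $x$ is a periodic point of $P+c$ which generates a cyclic cubic extension of $K$, and if $\sigma$ generates $\Gal(K(x)/K)$, then $\sigma x/x\in\Omega$.
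\end{theorem}

\begin{proof}
The number $x/y$ is a root of $R$ and differs from $0$ and $1$. So it suffices to prove that, up to scalars, there are finitely many possibilities for $R$.

Let $V$ be the $F$-vector space with basis $1-T^3$, $T$, $T^2$. It contains $R$, as well as the two linearly independent polynomials
$$R_\tau=\prod_{\zeta\in\tau}(T-\zeta),\qquad R_{\tau'}=\prod_{\zeta\in\tau'}(T-\zeta).$$
Evaluation at the elements $\zeta_1,\zeta_2,\zeta_3$ of $\tau$ is a linear map $V\to F^3$ with kernel $FR_\tau$, and $R$ is not in this kernel. By Lemmas \ref{fermat}, \ref{selmer} and \ref{relation}, the point $(R(\zeta_1):R(\zeta_2):R(\zeta_3))$ lies in a finite set that does not depend on $c$, $x$ or $\sigma$. Hence there are finitely many possibilities for the plane $W=FR+FR_\tau$. The same holds for $W'=FR+FR_{\tau'}$.

If $W\neq W'$, then $FR=W\cap W'$, and this gives finitely many possibilities. It remains to treat the case $W=W'$, in which $R$ is a linear combination of $R_\tau$ and $R_{\tau'}$.

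\textbf{(i)} Suppose that $k\neq 7$. Then $R$ vanishes at the common element of $\tau$ and $\tau'$, which contradicts \eqref{nonzero}.

\textbf{(ii)} Suppose that $k=7$. Put $\eta=\xi+\xi^2+\xi^4$ and $\eta'=\xi^3+\xi^5+\xi^6$. Then $\eta+\eta'=-1$, the number $w_0=\eta'-\eta$ satisfies $w_0^2=-7$, and
$$R_\tau=T^3-\eta T^2+\eta'T-1,\qquad R_{\tau'}=T^3-\eta' T^2+\eta T-1.$$
When written in the form \eqref{normpoly}, both polynomials satisfy $A+B+N=0$, so $R$ does too. With $w=(A-B)/N\in K$, this means that
$$\frac{R(T)}{N}=1-T^3+\frac{T-T^2}{2}-w\,\frac{T+T^2}{2},$$
and we have to show that $w$ lies in a finite set. The right-hand side equals $-R_\tau$ for $w=w_0$ and $-R_{\tau'}$ for $w=-w_0$. As $\xi\in\tau$ and $\xi^{-1}\in\tau'$, we find that $w \neq \pm w_0$ and
$$\frac{R(\xi)}{R(\xi^{-1})}=\xi^3s,\qquad\text{where } s=\frac{w-w_0}{w+w_0}.$$
By Lemma \ref{selmer}, we can write $s=\alpha X^m$, with $X\in F^*$ and $\alpha$ in a fixed finite set.

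We get a second condition on $s$ from the discriminant of $x$. Let $e_1,e_2,e_3\in K$ be the elementary symmetric functions of $x,y,z$. We have $e_3=N$ and $e_1e_2=A+B+3N=2N$, so $u=e_1^3/N$ lies in $K^*$. Dividing the identity
$$(A-B)^2=e_1^2e_2^2-4e_2^3-4e_1^3e_3+18e_1e_2e_3-27e_3^2$$
by $N^2$ gives $w^2=13-4u-32/u$. Therefore
$$(w^2-13)^2-512=(4u-32/u)^2$$
is a square in $K$. Substituting $w=w_0(1+s)/(1-s)$, we see that
$$G(s)=\big(7(1+s)^2+13(1-s)^2\big)^2-512(1-s)^4$$
is a square in $F$. The polynomial $G$ has leading and constant coefficients equal to $-112$. Its four roots are distinct, since they correspond to the four distinct solutions of $w^2=13\pm16\sqrt2$. Thus $G(\alpha X^m)$ is a separable polynomial in $X$ of degree $4m$, and the curve
$$Y^2=G(\alpha X^m)$$
has genus $2m-1\geq 2$. By Faltings' theorem there are finitely many possibilities for $X$, hence for $s$ and for $w$.
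\end{proof}

\section{The proof of Theorem \ref{main}}\label{Sec4}

Let $\Omega$ be the set given by Theorem \ref{ratios}. For $\alpha,\beta\in\Omega$, define
$$Q_{\alpha,\beta}(T)=\frac{P(\alpha T)-P(T)}{\beta-1}.$$
This is a polynomial in $T^k$ without constant term, so it is either zero or of degree at least $k$. As $\Omega$ is finite, \eqref{height} gives a constant $C$, depending only on $K$ and $P$, such that
\begin{equation}\label{growth}
h(Q_{\alpha,\beta}(t))\geq k\,h(t)-C
\end{equation}
for all $t\in\Kbar$ and all $\alpha,\beta\in\Omega$ with $Q_{\alpha,\beta}\neq 0$.

Let $(c,x)$ be a pair as in Theorem \ref{main}. Write $f=P+c$ and let $\sigma$ generate $\Gal(K(x)/K)$. Any two points in the cycle of $x$ are images of one another under iterates of $f$, so all of them generate the field $K(x)$. Among them, choose a point $t$ of largest height and put $t'=f(t)$. By Theorem \ref{ratios}, there are $\alpha,\beta\in\Omega$ such that $\sigma t=\alpha t$ and $\sigma t'=\beta t'$. Since $\sigma$ commutes with $f$,
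$$(\beta-1)\,t'=\sigma t'-t'=f(\alpha t)-f(t)=P(\alpha t)-P(t).$$
The parameter $c$ has cancelled, and $t'=Q_{\alpha,\beta}(t)$. The polynomial $Q_{\alpha,\beta}$ is non-zero because $t'\notin K$. From \eqref{growth} and the choice of $t$, we obtain
$$h(t)\geq h(t')\geq k\,h(t)-C.$$
Every point in the cycle of $x$ therefore has height at most $C/(k-1)$. These points have degree at most $3[K:\Q]$, so by Northcott's theorem both $x$ and $f(x)$ lie in a finite set depending only on $K$ and $P$. The same is then true of $c=f(x)-P(x)$, and Theorem \ref{main} is proved.

\begin{proof}[Proof of Corollary \ref{ubc}]
We take $P(z)=z^d$ and $k=d$. A periodic point in a cyclic cubic extension of $K$ either generates that extension or lies in $K$. Theorem \ref{main} bounds the period in the first case and Theorem \ref{zhang} bounds it in the second.

For completeness, we recall how the second bound is obtained in our range of $d$. Fix distinct $\zeta_1,\zeta_2,\zeta_3\in\mu_d\setminus\{1\}$. If $x,y\in K$ are distinct periodic points and $y\neq 0$, then the non-zero numbers $r_i=x-\zeta_iy$ satisfy
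$$(\zeta_2-\zeta_3)r_1+(\zeta_3-\zeta_1)r_2+(\zeta_1-\zeta_2)r_3=0.$$
Their ratios lie in $F(S,m)$ by Proposition \ref{local}, where now $e=-v(y)$ is an integer. By Lemma \ref{fermat}, the ratio $r_1/r_2$, and hence $x/y$, lies in a finite set independent of $c$. Fixing $y$, we get a bound for the number of periodic points in $K$.

We have shown that there is an integer $n$, depending only on $K$ and $d$, such that every periodic point in a cyclic cubic extension $L$ of $K$ has period at most $n$. By Theorem \ref{dp}, each such $L$ contains at most $B_0=B_0(d,3[K:\Q],n)$ preperiodic points. Any one of them is thus a root of $f^i(z)-f^j(z)$ for some $0\leq j<i\leq B_0$. These polynomials do not depend on $L$, and the total number of their roots is bounded in terms of $d$ and $B_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pure}]
If $K(x)/K$ is cubic with discriminant $D$ modulo squares, then $x$ generates a cyclic cubic extension of $K(\sqrt D)$. We apply Theorem \ref{main} over $K(\sqrt D)$. For the last assertion, a pure cubic field has discriminant $-3$ modulo squares.
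\end{proof}

\section{Honda's conjecture and the family $z^3+c$}\label{Sec5}

When $d=3$ we have $m=2$, so the Fermat curves of Lemma \ref{fermat} are conics and carry no finiteness statement. Proposition \ref{local} still says that certain ratios are nearly squares, and we shall use this to produce many points on a few quadratic twists of the elliptic curve
$$E:Y^2=X^3-1.$$
For $D\in K^*$, let $E_D$ be the twist $DY^2=X^3-1$. We regard $E_D(K)$ as a subgroup of $E(\Kbar)$ by means of $(X,Y)\mapsto(X,\sqrt D\,Y)$. The following is a special case of a conjecture of Honda \cite{Honda}. It is open, and opinions about its truth differ; see \cite{PPVW} for the history and for heuristics on the boundedness of ranks.

\begin{conjecture}\label{honda}
Let $K$ be a number field. The rank of $E_D(K)$ is bounded as $D$ runs through $K^*$.
\end{conjecture}

We place the points of a long cycle on a curve in $E\times E$, as Zhang \cite{Zhang} does for $d=4$. In his case the points lie in a single Mordell--Weil group, whereas here they lie on twists that depend on $c$. To count them, we use the following case of R\'emond's quantitative form of the Mordell--Lang conjecture.

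\begin{theorem}[R\'emond {\cite[Th\'eor\`eme 1.2]{Remond}}]\label{remond}
Let $\mathcal A$ be an abelian variety over $\overline{\Q}$ with a symmetric ample line bundle, and let $\delta\geq 1$. There is a constant $C_0>1$ such that
$$\#\big(\mathcal C(\overline{\Q})\cap\Gamma\big)\leq C_0^{\,\rho+1}$$
for every irreducible curve $\mathcal C\subset\mathcal A$ of degree at most $\delta$ and geometric genus at least two, and every subgroup $\Gamma\subset\mathcal A(\overline{\Q})$ of finite rank $\rho$.
\end{theorem}

Let $c\in K$ and suppose that $f(z)=z^3+c$ has a cycle of exact length $n\geq 3$ in $K$. At most one point of the cycle is zero, so we can choose $y$ in the cycle such that $y$ and $y'=f^2(y)$ are both non-zero. Put $\gamma=f(y)-y \neq 0$ and
$$J=\{\,j\in\Z/n\Z:\ \gcd(j,n)=\gcd(j-2,n)=1\,\}.$$
The size of $J$ is a multiplicative function of $n$. It equals $2^{a-1}$ for $n=2^a$, and $p^{a-1}(p-2)$ for $n=p^a$ with $p$ an odd prime. This is at least $\sqrt{n}$ for every prime power $n\neq 2,3$, so in general
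\begin{equation}\label{sizeJ}
\#J\geq\sqrt{n/6}.
\end{equation}

Let $\Sigma$ be the set of places of $K$ that are infinite or lie above $3$. Take $j\in J$ and put $x=f^j(y)$, a point different from $y$ and $y'$. We claim that the classes of
\begin{equation}\label{squares}
\frac{x^3-y^3}{\gamma}=\frac{f(x)-f(y)}{\gamma}\qquad\text{and}\qquad\frac{x^3-y'^3}{\gamma}=\frac{f(x)-f(y')}{\gamma}
\end{equation}
lie in $K(\Sigma,2)$. Let $v\notin\Sigma$ be a place of $K$, and apply Proposition \ref{local} with $k=d=3$. If $v(c)<0$, then $e=-v(y)$ is an integer and every difference of distinct points of the cycle has valuation congruent to $e$ modulo $2$. Both quotients therefore have even valuation. If $v(c)\geq 0$, then $f$ is an isometry of the cycle. Hence the function $\nu(i)=v(f^i(y)-y)$ on $\Z/n\Z$ satisfies $\nu(i+i')\geq\min\{\nu(i),\nu(i')\}$, and so it takes the same value at all generators of $\Z/n\Z$. The numerators in \eqref{squares} have valuations $\nu(j)$ and $\nu(j-2)$, and both are equal to $\nu(1)=v(\gamma)$. This proves the claim.

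Let $\alpha$ and $\beta$ run through a set of representatives of $K(\Sigma,2)$, a group of order $\kappa$, say. Let $\Gamma\subset(E\times E)(\Kbar)$ be generated by the groups $E_{\alpha\gamma y}(K)\times E_{\beta\gamma y'}(K)$. If $r$ is the largest rank of the twists that occur here, then $\Gamma$ has rank at most $2\kappa r$. By the claim, $(x/y)^3-1$ is a square multiple of some $\alpha\gamma y$, and $(x/y')^3-1$ is a square multiple of some $\beta\gamma y'$. For every $j\in J$ there is thus a point of $\Gamma$ whose two $X$-coordinates are
$$X_1=f^j(y)/y,\qquad X_2=f^j(y)/y'.$$
These $\#J$ points are distinct, and they lie on the closure $\mathcal C\subset E\times E$ of the affine curve $yX_1=y'X_2$.

The curve $\mathcal C$ is contained in a divisor linearly equivalent to $2(\{O\}\times E)+2(E\times\{O\})$, so its degree is bounded by an absolute constant. In terms of $t=yX_1=y'X_2$, it is obtained from the $t$-line by adjoining square roots of $t^3-y^3$ and $t^3-y'^3$. We have $y^3\neq y'^3$, because $f(y)\neq f(y')$. Hence $\mathcal C$ is irreducible and dominates the curve $Y^2=(t^3-y^3)(t^3-y'^3)$, which has genus two. Theorem \ref{remond} and \eqref{sizeJ} now give
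$$\sqrt{n/6}\leq C_0^{\,2\kappa r+1},$$
where $C_0$ is an absolute constant and $\kappa$ depends only on $K$. This proves the first part of our final theorem. Under Conjecture \ref{honda} the first part bounds all periods, and the second part then follows from Theorem \ref{dp}.

\begin{theorem}
Let $K$ be a number field.
\begin{itemize}
\item[(i)] There is a constant $C(K)>1$ with the following property. If $c\in K$ and $z^3+c$ has a cycle of length $n$ in $K$, then $n\leq C(K)^{r+1}$, where $r$ is the rank of $E_D(K)$ for some $D\in K^*$.
\item[(ii)] If Conjecture \ref{honda} holds for $K$, then the number of preperiodic points of $z^3+c$ in $K$ is bounded independently of $c\in K$.
\end{itemize}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Ben07} R. L. Benedetto, \emph{Preperiodic points of polynomials over global fields}, J. Reine Angew. Math. \textbf{608} (2007), 123--153.

\bibitem{DG95} H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. \textbf{27} (1995), 513--543.

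\bibitem{DN19} M. Derickx and F. Najman, \emph{Torsion of elliptic curves over cyclic cubic fields}, Math. Comp. \textbf{88} (2019), 2443--2459.

\bibitem{DP20} J. R. Doyle and B. Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. \textbf{156} (2020), 733--743.

\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{Honda} T. Honda, \emph{Isogenies, rational points and section points of group varieties}, Japan. J. Math. \textbf{30} (1960), 84--101.

\bibitem{Looper} N. R. Looper, \emph{Dynamical uniform boundedness and the $abc$-conjecture}, Invent. Math. \textbf{225} (2021), 1--44.

\bibitem{Merel} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

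\bibitem{MS94} P. Morton and J. H. Silverman, \emph{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), no. 2, 97--110.

\bibitem{MS95} P. Morton and J. H. Silverman, \emph{Periodic points, multiplicities, and dynamical units}, J. Reine Angew. Math. \textbf{461} (1995), 81--122.

\bibitem{Naj16} F. Najman, \emph{Torsion of rational elliptic curves over cubic fields and sporadic points on $X_1(n)$}, Math. Res. Lett. \textbf{23} (2016), 245--272.

\bibitem{Nar13} W. Narkiewicz, \emph{On a class of monic binomials}, Proc. Steklov Inst. Math. \textbf{280} (2013), suppl. 2, S65--S70.

\bibitem{Pan22} C. Panraksa, \emph{Rational periodic points of $x^d+c$ and Fermat--Catalan equations}, Int. J. Number Theory \textbf{18} (2022), 1111--1129.

\bibitem{PPVW} J. Park, B. Poonen, J. Voight and M. M. Wood, \emph{A heuristic for boundedness of ranks of elliptic curves}, J. Eur. Math. Soc. \textbf{21} (2019), 2859--2903.

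\bibitem{Remond} G. R\'emond, \emph{D\'ecompte dans une conjecture de Lang}, Invent. Math. \textbf{142} (2000), 513--545.

\bibitem{SilADS} J. H. Silverman, \emph{The arithmetic of dynamical systems}, Graduate Texts in Mathematics, vol. 241, Springer, New York, 2007.

\bibitem{Zhang} R. Zhang, \emph{Dynamical uniform boundedness for unicritical polynomials}, preprint (2026), arXiv:2609.13431.

\end{thebibliography}

\end{document}
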